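\documentclass[letterpaper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\cro}[1]{\left[#1\right]}
\newcommand{\MMSE}{\mathrm{MMSE}}
\DeclareMathOperator{\cumul}{cumul}
\DeclareMathOperator{\Var}{Var}

\title{Low-degree barriers for permutation-based problems,\\ by induction on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Even, Giraud and Verzelen established low-degree lower bounds for multiple feature matching, seriation, and clustering with groups of equal size. The latent labels in these problems are dependent, and their proofs rest on a quantitative theory of cumulants under weak dependence. We obtain the three bounds from one elementary argument, about two pages long, which uses no cumulants and no enumeration of graphs. We show by induction on the degree that conditioning on a few labels hardly changes the mean of a polynomial. The induction step exchanges two labels and applies Taylor's formula. The argument also reduces the powers $D^{40}$, $D^{42}$ and $D^{24}$ of the degree in the three signal conditions to $D^5$, $D^4$ and $D^5$.
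\end{abstract}

\section{Introduction}

For many estimation problems in high dimension, all known efficient algorithms need a much stronger signal than exhaustive search does. A standard way to give evidence that such a gap is intrinsic is to prove that low-degree (LD) polynomials of the data fail~\cite{KWB19,SW22,Wein25}. Suppose that we observe $Y=X+E$, where $X$ is a random signal and $E$ is an independent standard Gaussian noise. For a scalar function $x$ of the latent variables, the goal is to show that
\[
\MMSE_{\leq D}:=\inf_{f\in\R_D[Y]}\E\cro{(f(Y)-x)^2}
\]
is close to $\Var(x)$, which is the risk of the best constant.

Schramm and Wein~\cite{SW22} bound the difference between these two quantities by a sum of squared joint cumulants of $x$ and of the entries of $X$. Many of these cumulants vanish when the latent labels are independent, but they are merely small when the labels come from a random permutation. Even, Giraud and Verzelen~\cite{EGV25} overcame this difficulty with the weighted dependency graphs of F\'eray~\cite{Feray18}. They group strongly dependent factors, expand over label configurations, and remove the incompatible ones. They then apply a cumulant bound obtained from the orders of vanishing of bivariate power series, and they sum over multi-indices, separately for each model. This occupies Appendices B to F of~\cite{EGV25}, and relies on results of~\cite{SW22,Feray18,EGV25a}.
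\medskip

\noindent{\bf Our main contributions}\smallskip

1- We prove an LD lower bound for any $0/1$ pattern hidden by uniform permutations, in either the mean or the covariance of Gaussian data (Theorem~\ref{thm:general}). The only outside facts used are the Gaussian moment generating function and the basic properties of Hermite polynomials.\smallskip

2- We deduce the three LD theorems of~\cite{EGV25} (Theorems 2.2, 4.1 and 5.2 there) by substituting parameters. Our hypotheses are weaker and our error terms are smaller. Two of the three statements contain a slip in the risk of the constant estimator, which we correct in Remarks~\ref{rem:seriation} and~\ref{rem:clustering}.\smallskip

3- Although we do not need it, we also give a half-page proof of the core cumulant bound of~\cite{EGV25} (Lemma 3.1 there), without its factor $\ell^{2\ell}$.
\medskip

\noindent{\bf The argument.}
We want to show that the conditional mean of $f(Y)$, given the labels of a few items, is almost insensitive to the values of these labels. It suffices to consider the exchange of two labels, which modifies two rows and two columns of the hidden pattern. By Taylor's formula, the resulting change in the mean is a sum of terms of the form
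\[
\E\cro{(\text{a function of a few more labels})\times(\text{a derivative of }f)}.
\]
Bounding such a term is the problem we started from, at a lower degree, so that an induction applies. The proof never needs an expectation to factorize. This is why the dependence between the labels causes no difficulty.
\medskip

\noindent{\bf Related work.}
The closest alternative to~\cite{EGV25} is the almost orthonormal basis method of Carpentier, Giancola, Giraud and Verzelen~\cite{CGGV25}. It handles permutation priors in random graph models, including seriation and block models with equal groups. It requires the construction of a basis indexed by graphs and the control of its Gram matrix. Carpentier and Verzelen~\cite{CV26} develop a variant for Gaussian mixtures with independent labels. Sohn and Wein~\cite{SohnWein25} reach sharp thresholds by solving a linear system in an orthonormal basis of the latent variables. Tsirkas, Wang and Zadik~\cite{TWZ26} relate the LD error to the Franz--Parisi potential, starting from the cumulant bound of~\cite{SW22}. Li~\cite{Li26} derives hardness of recovery from detection bounds, conditionally on the low-degree conjecture.

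Our ingredients are classical. The Hermite expansion in the noise is used in~\cite{SW22}. Writing a sum of squared moments as a moment of the overlap of two independent copies is standard in detection~\cite{KWB19}. Coupling permutations by transpositions is familiar from Stein's method~\cite{Bolthausen84}. Our induction resembles that of Barvinok~\cite{Barvinok16}, who compares permanents of neighbouring submatrices, and Huang and Mossel~\cite{HM24} induct on a substitute for the degree in broadcasting on trees. We are not aware of an earlier LD bound that combines these ingredients as we do.
\medskip

\noindent{\bf Limitations and perspectives.}
Like those of~\cite{EGV25}, our conditions lose a power of $D$. They do not give sharp constants as in~\cite{SohnWein25}, nor the finer thresholds of~\cite{CV26} for mixtures with more groups than dimensions. We do not revisit the algorithms or the information-theoretic results of~\cite{EGV25}. It would be interesting to extend the induction to non-Gaussian noise.

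\paragraph{Notation and organisation.}
Throughout, $D\geq 0$ is an integer and $\R_D[Y]$ is the set of real polynomials of degree at most $D$ in the entries of $Y$. For a matrix estimator, the degree constraint applies to each entry. We identify $f$ with the random variable $f(Y)$, and $\|f\|:=\E[f(Y)^2]^{1/2}$ always refers to the \emph{unconditional} law of $Y$. The noise variance is normalized to one, as in the proofs of~\cite{EGV25}.

Section~\ref{sec:matching} states the bound for multiple feature matching. Section~\ref{sec:method} contains the general theorem and its complete proof. Sections~\ref{sec:seriation} and~\ref{sec:clustering} deal with seriation and clustering. The substitutions of parameters are carried out in Appendix~\ref{app:applications}, and the cumulant bound is proved in Appendix~\ref{app:cumulant}.

\section{Multiple Feature Matching}\label{sec:matching}

In this problem, $M\geq 2$ datasets contain noisy copies of the same $K$ vectors, each dataset in its own unknown order. The case $M=2$ goes back to Collier and Dalalyan~\cite{CD16}. We work with the prior of~\cite{EGV25}.

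\begin{definition}\label{def:matching}
Let $\pi^*_1,\ldots,\pi^*_M$ be uniform permutations of $[K]$, and let $\mu_1,\ldots,\mu_K$ have law $\mathcal N(0,\lambda^2I_p)$ with $\lambda^2=\bar\Delta^2/p$, all these variables being independent. Given them, the observations $Y^{(m)}_k\sim\mathcal N(\mu_{\pi^*_m(k)},I_p)$, for $(k,m)\in[K]\times[M]$, are independent.
\end{definition}

The target is the matrix $\Gamma^*_{(k,m),(k',m')}=\1\{\pi^*_m(k)=\pi^*_{m'}(k')\}$, and the LD error is
\[
\MMSE_{\leq D}:=\inf_{\hat\Gamma\in\R_D[Y]}\frac{1}{M(M-1)K^2}\E\cro{\|\hat\Gamma-\Gamma^*\|_F^2}.
\]

\begin{thm}\label{thm:matching}
Suppose that $K\geq 6D$ and $\xi:=400D^4(D-1)\lambda^4p\max\pa{1,\frac MK}\leq 1$. Then
\[
\MMSE_{\leq D}\geq \frac1K-\frac{1+\xi}{K^2}.
\]
\end{thm}

Since $\lambda^4p=\bar\Delta^4/p$, polynomials of degree $D$ barely improve on a constant when $\bar\Delta^2$ is below $\frac1{20}D^{-5/2}\min(\sqrt p,\sqrt{pK/M})$. In particular, we recover the following statement.

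\begin{cor}[Theorem 2.2 of~\cite{EGV25}]\label{cor:matching}
If $K\geq 2(D+2)^2$ and $\zeta:=64D^{40}\lambda^4p\max\pa{1,\frac MK}<1$, then
\[
\MMSE_{\leq D}\geq\frac1K-\frac1{K^2}\pa{1+64(D+1)D^{36}\frac{\zeta}{1-\sqrt\zeta}}.
\]
\end{cor}

\section{Bounding the influence of a few labels on a polynomial}\label{sec:method}

\paragraph{Setup.}
Split $[N]$ into $M$ blocks of size $b$, and let $\cG$ be the group of permutations of $[N]$ that map each block to itself. We draw $\pi^*$ uniformly in $\cG$, and we call $\pi^*(i)$ the \emph{label} of the \emph{item} $i$. Let $A\in\{0,1\}^{N\times N}$ be a symmetric matrix with unit diagonal, each row of which has at most $r$ ones in each block. For $\pi\in\cG$, set $A^\pi_{ij}=A_{\pi(i)\pi(j)}$.

We observe $Y=X+E$, where $E$ has i.i.d.\ $\mathcal N(0,1)$ entries and is independent of $(\pi^*,X)$. The signal takes one of two forms.
\begin{itemize}
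\item \emph{Mean model:} $X=\lambda A^{\pi^*}\in\R^{N\times N}$.
\item \emph{Covariance model:} $A$ is positive semidefinite and, given $\pi^*$, the columns of $X\in\R^{N\times p}$ are i.i.d.\ with law $\mathcal N(0,\lambda^2A^{\pi^*})$.
\end{itemize}
We define
\begin{equation}\label{eq:parameters}
\theta:=\begin{cases}\lambda^2D&\text{(mean model)},\\ \lambda^4p\,D(D-1)/4&\text{(covariance model)},\end{cases}
\qquad \nu:=\max\pa{1,\frac{Mr^2}{b}},\qquad \xi:=1600D^3\theta\nu.
\end{equation}

\begin{thm}\label{thm:general}
Suppose that $b\geq 6D$ and $\xi\leq1$. Let $x=A^{\pi^*}_{ij}$ for some $i,j\in[N]$, and let $\varphi=\E[x]$. Then every $f\in\R_D[Y]$ satisfies
\[
\E\cro{(f(Y)-x)^2}\geq\varphi(1-\varphi)-\xi\varphi^2.
\]
\end{thm}

\subsection{Core bound on conditional means}

A \emph{pinning} of a set $S\subseteq[N]$ is an event of positive probability of the form $P=\{\pi^*(i)=a_i\text{ for all }i\in S\}$. Its \emph{size} is $|S|$. The statement that we prove by induction allows two more pinned items each time the degree drops by one.

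\begin{prop}\label{prop:core}
Suppose that $b\geq 6D$ and $\xi\leq1$. Let $0\leq d\leq D$. For every $f\in\R_d[Y]$ and every pinning $P$ of size at most $2(D-d)+2$,
\[
\big|\E[f\mid P]-\E[f]\big|\leq\sqrt\xi\,\|f\|.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $g=f-\E[f]$. The event $\{x=1\}$ is a disjoint union of pinnings of $\{i,j\}$. Hence Proposition~\ref{prop:core} with $d=D$ gives $|\E[xg]|\leq\varphi\sqrt\xi\,\|g\|$, and
\[
\E\cro{(f-x)^2}\geq\Var(f-x)\geq \|g\|^2-2\varphi\sqrt\xi\,\|g\|+\varphi(1-\varphi)\geq\varphi(1-\varphi)-\xi\varphi^2.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:core}}

Write $\partial_{ij}$ for the derivative with respect to $Y_{ij}$. To each pair $e=(i,j)\in[N]^2$, we attach the operator
\[
L_e:=\lambda\,\partial_{ij}\quad\text{(mean model)},\qquad\qquad L_e:=\frac{\lambda^2}{2}\sum_{c=1}^p\partial_{ic}\partial_{jc}\quad\text{(covariance model)}.
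\]
These operators commute, and each of them lowers the degree. For a sequence of pairs $\be=(e_1,\ldots,e_k)\in[N]^{2k}$ and a matrix $H\in\R^{N\times N}$, we write $L_\be=L_{e_1}\cdots L_{e_k}$ and $H_\be=H_{e_1}\cdots H_{e_k}$. Finally, $\E_\pi$ denotes the expectation given $\pi^*=\pi$.

\paragraph{Step 1: Taylor expansion.}
We first express the effect of a change of permutation through derivatives.

\begin{lem}\label{lem:taylor}
Let $\pi,\pi'\in\cG$ and $H=A^{\pi'}-A^\pi$. For every $f\in\R_d[Y]$,
\[
\E_{\pi'}[f]-\E_\pi[f]=\sum_{k=1}^d\frac1{k!}\sum_{\be\in[N]^{2k}}H_\be\,\E_\pi[L_\be f].
\]
\end{lem}

\begin{proof}
If $V$ is a Gaussian vector with mean $m$ and covariance $C$, and $f$ is a polynomial, then
\[
\E[f(V)]=\Big(\exp\Big(\sum_u m_u\partial_u+\frac12\sum_{u,v}C_{uv}\partial_u\partial_v\Big)f\Big)(0).
\]
Indeed, for $f(y)=y^\alpha$, both sides equal $\alpha!$ times the coefficient of $t^\alpha$ in $\E[\exp\langle t,V\rangle]$. In both of our models, $Y$ is Gaussian given $\pi^*=\pi$, and the operator in the exponent is $\sum_eA^\pi_eL_e+\frac12\sum_u\partial_u^2$, where $u$ ranges over the entries of $Y$. All these operators commute, so $\E_{\pi'}[f]=\E_\pi[\exp(\sum_eH_eL_e)f]$. It remains to expand the exponential, whose terms of order $k>d$ vanish on $f$.
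\end{proof}

\paragraph{Step 2: Size of the derivatives.}
The next lemma is the Gaussian Bernstein inequality in $L^2$.

\begin{lem}\label{lem:bernstein}
For every $f\in\R_D[Y]$ and $k\geq1$, we have $\sum_{\be\in[N]^{2k}}\|L_\be f\|^2\leq\theta^k\|f\|^2$.
\end{lem}

\begin{proof}
Let $g\in\R_d[Y]$. Given $X$, expand $g(X+E)=\sum_{|\alpha|\leq d}c_\alpha(X)h_\alpha(E)$ in the orthonormal Hermite basis. The derivative $\partial_uh_\alpha$ is $\sqrt{\alpha_u}$ times the Hermite polynomial whose index $\alpha_u$ is lowered by one. Therefore
\begin{equation}\label{eq:bernstein}
\sum_u\|\partial_ug\|^2=\E\Big[\sum_\alpha|\alpha|\,c_\alpha(X)^2\Big]\leq d\,\|g\|^2.
\end{equation}
This gives the case $k=1$ in the mean model. In the covariance model, the Cauchy--Schwarz inequality and two applications of~\eqref{eq:bernstein} give
\[
\sum_{e}\|L_ef\|^2\leq\frac{\lambda^4p}{4}\sum_{i,j,c}\|\partial_{ic}\partial_{jc}f\|^2\leq\frac{\lambda^4p}{4}\sum_{u,v}\|\partial_u\partial_vf\|^2\leq\theta\|f\|^2.
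\]
The general case follows by iteration.
\end{proof}

\paragraph{Step 3: Exchanging two labels.}
An exchange may modify many entries of $A^{\pi^*}$. However, these entries sit at random positions, and two independent draws have few of them in common.

\begin{lem}\label{lem:overlap}
Suppose that $b\geq6D$. Let $\tau\in\cG$ be a transposition, and set $H(\pi)=A^{\tau\circ\pi}-A^\pi$. For every pinning $P$ of size at most $2D$ and every $1\leq k\leq D$,
\[
\sum_{\be\in[N]^{2k}}\E\big[\,|H_\be(\pi^*)|\;\big|\;P\big]^2\leq(44D\nu)^k.
\]
\end{lem}

\begin{proof}
Let $\pi$ and $\tilde\pi$ be independent, each with the law of $\pi^*$ given $P$. The left-hand side equals $\E[R^k]$, where $R=\sum_{i,j}|H_{ij}(\pi)H_{ij}(\tilde\pi)|$. The entries of $H$ lie in $\{-1,0,1\}$, so $R$ counts the pairs at which both matrices are non-zero.

Let $a,a'$ be the labels exchanged by $\tau$, and let $W=\{v:A_{av}=1\text{ or }A_{a'v}=1\}$. This set contains $a$ and $a'$, and it has at most $2r$ elements in each block. If $H_{ij}(\pi)\neq0$, then one of the labels $\pi(i),\pi(j)$ belongs to $\{a,a'\}$. The other one belongs to $W$, since otherwise $A^{\pi}_{ij}=A^{\tau\circ\pi}_{ij}=0$. The same holds for $\tilde\pi$. Define
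\[
I_j:=\1\{\pi(j)\in W,\ \tilde\pi(j)\in W\},\qquad J:=\sum_{j\in[N]}I_j.
\]
A pair $(i,j)$ counted by $R$ satisfies $I_i=I_j=1$, and one of $i,j$ is $\pi^{-1}(a)$ or $\pi^{-1}(a')$. Hence $R\leq4J$.

Let $S'$ be a fixed set of at most $3D$ items that contains the pinned ones. Condition on $\pi$ and on the restriction of $\tilde\pi$ to $S'$. At most $2Mr$ items $j$ satisfy $\pi(j)\in W$. For $j\notin S'$, the label $\tilde\pi(j)$ is uniform over at least $b-3D\geq b/2$ elements of one block, so it falls in $W$ with probability at most $4r/b$. Thus
\[
\E\big[J\;\big|\;\pi,\tilde\pi|_{S'}\big]\leq3D+\frac{8Mr^2}{b}\leq11D\nu.
\]
Taking for $S'$ the pinned items together with $j_1,\ldots,j_{k-1}$, we obtain
\[
\E[I_{j_1}\cdots I_{j_{k-1}}J]\leq11D\nu\,\E[I_{j_1}\cdots I_{j_{k-1}}].
\]
Summing over $j_1,\ldots,j_{k-1}$ gives $\E[J^k]\leq11D\nu\,\E[J^{k-1}]$ for all $1\leq k\leq D$. Hence $\E[R^k]\leq(44D\nu)^k$.
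\end{proof}

\paragraph{Step 4: Induction on the degree.}
Proposition~\ref{prop:core} is trivial for $d=0$. Let $1\leq d\leq D$, and assume that it holds for all smaller degrees. Fix $f\in\R_d[Y]$ and a set $S$ with $|S|\leq2(D-d)+2\leq2D$.

Let $P=\{\pi^*(i)=a_i,\ i\in S\}$ be a pinning, let $\tau\in\cG$ be a transposition, and let $\tau P$ be the pinning $\{\pi^*(i)=\tau(a_i),\ i\in S\}$. The law of $\tau\circ\pi^*$ given $P$ is the law of $\pi^*$ given $\tau P$. With $H(\pi)=A^{\tau\circ\pi}-A^\pi$, Lemma~\ref{lem:taylor} therefore gives
\begin{equation}\label{eq:swap}
\E[f\mid\tau P]-\E[f\mid P]=\sum_{k=1}^d\frac1{k!}\sum_{\be\in[N]^{2k}}\E\big[H_\be(\pi^*)\,L_\be f\;\big|\;P\big].
\end{equation}

Fix $\be\in[N]^{2k}$, and split $P$ according to the labels of the items that appear in $\be$. This partitions $P$ into pinnings $Q$ of size at most $|S|+2k\leq 2(D-(d-k))+2$, on each of which $H_\be(\pi^*)$ is constant. Since $L_\be f\in\R_{d-k}[Y]$, the induction hypothesis yields
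\[
\big|\E[L_\be f\mid Q]\big|\leq\big|\E[L_\be f]\big|+\sqrt\xi\,\|L_\be f\|\leq2\|L_\be f\|.
\]
Averaging over $Q$, we get
\[
\Big|\E\big[H_\be(\pi^*)\,L_\be f\;\big|\;P\big]\Big|\leq2\,\E\big[\,|H_\be(\pi^*)|\;\big|\;P\big]\,\|L_\be f\|.
\]
We insert this bound in~\eqref{eq:swap}, apply the Cauchy--Schwarz inequality to the sum over $\be$, and use Lemmas~\ref{lem:bernstein} and~\ref{lem:overlap}. Set $s:=\sqrt{44D\nu\theta}$. By~\eqref{eq:parameters}, we have $6Ds\leq\sqrt\xi\leq1$, so that $s\leq1/6$ and
\begin{equation}\label{eq:oneswap}
\big|\E[f\mid\tau P]-\E[f\mid P]\big|\leq2\sum_{k\geq1}\frac{s^k}{k!}\,\|f\|\leq3s\,\|f\|.
\end{equation}

Any other pinning $P'$ of $S$ can be reached from $P$ by at most $|S|\leq2D$ transpositions in $\cG$. Indeed, for each item of $S$ in turn, we exchange its current label with its target label, which does not affect the items already treated. Hence~\eqref{eq:oneswap} gives
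\[
\big|\E[f\mid P']-\E[f\mid P]\big|\leq6Ds\,\|f\|\leq\sqrt\xi\,\|f\|.
\]
Since $\E[f]$ is an average of $\E[f\mid P']$ over the pinnings $P'$ of $S$, the induction is complete.\qed

\section{Seriation}\label{sec:seriation}

In seriation, $n\geq2$ items have unknown positions on a line, and nearby items interact more strongly. Let $\pi^*$ be a uniform permutation of $[n]$, let $\lambda>0$, and let $0\leq\rho<n$ be an integer. We observe $Y=X+E$, where $X_{ij}=\lambda\1\{|\pi^*(i)-\pi^*(j)|\leq\rho\}$. Each off-diagonal entry of $X$ is non-zero with probability $\varphi=\frac{2\rho}{n-1}\pa{1-\frac{\rho+1}{2n}}$. The LD error is now
\[
\MMSE_{\leq D}:=\inf_{\hat X\in\R_D[Y]}\frac1{n^2}\E\cro{\|\hat X-X\|_F^2}.
\]

\begin{thm}\label{thm:seriation}
Suppose that $n\geq6D$ and $\xi:=1600D^4\lambda^2\max\pa{1,\frac{(2\rho+1)^2}{n}}\leq1$. Then
\[
\MMSE_{\leq D}\geq\lambda^2\,\frac{n-1}{n}\cro{\varphi(1-\varphi)-\xi\varphi^2}.
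\]
\end{thm}

Thus polynomials of degree $D$ fail when $\lambda$ is small compared to $D^{-2}\min(1,\sqrt n/\rho)$.

\begin{cor}[Theorem 4.1 of~\cite{EGV25}]\label{cor:seriation}
If $n\geq2(2D+2)^2$ and $\zeta:=2^{12}\lambda^2(D+1)^{42}\max\pa{1,\frac{4\rho^2}{n}}<1$, then
\[
\MMSE_{\leq D}\geq\lambda^2\,\frac{n-1}{n}\cro{\varphi(1-\varphi)-2^{18}\frac{\rho^2}{(n-1)^2}(D+1)^{44}\frac{\max(\zeta,1/n)}{1-\max(\zeta,1/n)}}.
\]
\end{cor}

\begin{rem}\label{rem:seriation}
The statement in~\cite{EGV25} has the prefactor $\frac n{n-1}$, whereas its proof, in Appendix E there, has $\frac{n-1}n$. The latter is the correct one. Indeed, for $D=0$, $\rho=1$ and $\zeta\leq1/n$, the printed bound exceeds the risk $\lambda^2\frac{n-1}{n}\varphi(1-\varphi)$ of the constant estimator by $(4+o(1))\lambda^2/n^2$.
\end{rem}

\section{Clustering with groups of equal size}\label{sec:clustering}

Let $K\geq2$ divide $n$. We draw $k^*\in[K]^n$ uniformly among the vectors that take each value exactly $n/K$ times. Independently, we draw $\mu_1,\ldots,\mu_K$ as in Definition~\ref{def:matching}. Given these variables, we observe independent vectors $Y_i\sim\mathcal N(\mu_{k^*_i},I_p)$, for $i\in[n]$. The target is the matrix $\Gamma^*_{ij}=\1\{k_i^*=k_j^*\}$, whose off-diagonal entries have mean $\varphi=\frac{n/K-1}{n-1}$. We set
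\[
\MMSE_{\leq D}:=\inf_{\hat\Gamma\in\R_D[Y]}\frac1{n(n-1)}\E\cro{\|\hat\Gamma-\Gamma^*\|_F^2}.
\]

\begin{thm}\label{thm:clustering}
Suppose that $n\geq6D$ and $\xi:=400D^4(D-1)\frac{\bar\Delta^4}{p}\max\pa{1,\frac n{K^2}}\leq1$. Then
\[
\MMSE_{\leq D}\geq\varphi(1-\varphi)-\xi\varphi^2.
\]
\end{thm}

\begin{cor}[Theorem 5.2 of~\cite{EGV25}]\label{cor:clustering}
If $n\geq(D+2)^4$ and $\zeta:=\frac{\bar\Delta^4}{p}D^{22}(D+2)^2\max\pa{1,\frac n{K^2}}<1$, then
\[
\MMSE_{\leq D}\geq\varphi(1-\varphi)-\frac{18D^{21}}{K^2}\frac{\zeta}{1-\sqrt\zeta}.
\]
\end{cor}

The additional assumptions $p\geq n/K^2$, $n\geq2(D+2)^2K$ and $K\geq D+2$ of~\cite{EGV25} are not needed.

\begin{rem}\label{rem:clustering}
In~\cite{EGV25}, the mean of $\Gamma^*_{12}$ is taken to be $1/K$, so the leading term reads $\frac1K-\frac1{K^2}$ instead of $\varphi(1-\varphi)$. The two differ by at most $1/n$, but the correction is necessary. Since $\varphi<1/K\leq1/2$, the constant estimator has risk $\varphi(1-\varphi)<\frac1K-\frac1{K^2}$, which contradicts the printed bound as $\bar\Delta\to0$.
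\end{rem}

\begin{thebibliography}{CGGV25}

\bibitem[Bar16]{Barvinok16}
A.~Barvinok.
\newblock Computing the permanent of (some) complex matrices.
\newblock {\em Foundations of Computational Mathematics}, 16, 2016.

\bibitem[Bol84]{Bolthausen84}
E.~Bolthausen.
\newblock An estimate of the remainder in a combinatorial central limit theorem.
\newblock {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 66, 1984.

\bibitem[CCN26]{CCN26}
Y.~Cardin, B.~Collins, and M.~Nagatsu.
\newblock Moments of centered monomials in random permutation matrices.
\newblock arXiv:2612.13224, 2026.

\bibitem[CD16]{CD16}
O.~Collier and A.~Dalalyan.
\newblock Minimax rates in permutation estimation for feature matching.
\newblock {\em Journal of Machine Learning Research}, 17, 2016.

\bibitem[CGGV25]{CGGV25}
A.~Carpentier, S.~M. Giancola, C.~Giraud, and N.~Verzelen.
\newblock Low-degree lower bounds via almost orthonormal bases.
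\newblock arXiv:2509.09353, 2025.

\bibitem[CGL20]{CGL20}
B.~Collins, R.~Gurau, and L.~Lionni.
\newblock The tensor Harish-Chandra--Itzykson--Zuber integral I: Weingarten calculus and a generalization of monotone Hurwitz numbers.
\newblock arXiv:2010.13661, 2020.

\bibitem[CV26]{CV26}
A.~Carpentier and N.~Verzelen.
\newblock The low-degree sample complexity of clustering Gaussian mixtures with more groups than dimensions.
\newblock arXiv:2611.25163, 2026.

\bibitem[EGV25a]{EGV25a}
B.~Even, C.~Giraud, and N.~Verzelen.
\newblock Computational lower bounds in latent models: clustering, sparse-clustering, biclustering.
\newblock Preprint, 2025.

\bibitem[EGV25b]{EGV25}
B.~Even, C.~Giraud, and N.~Verzelen.
\newblock Computational barriers for permutation-based problems, and cumulants of weakly dependent random variables.
\newblock arXiv:2507.07946, version of July 2025.

\bibitem[F\'er18]{Feray18}
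V.~F\'eray.
\newblock Weighted dependency graphs.
\newblock {\em Electronic Journal of Probability}, 23, 2018.

\bibitem[HM24]{HM24}
H.~Huang and E.~Mossel.
\newblock Low degree hardness for broadcasting on trees.
\newblock In {\em Advances in Neural Information Processing Systems}, 2024.

\bibitem[KWB19]{KWB19}
D.~Kunisky, A.~S. Wein, and A.~S. Bandeira.
\newblock Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio.
\newblock arXiv:1907.11636, 2019.

\bibitem[Li26]{Li26}
Z.~Li.
\newblock Algorithmic contiguity from low-degree heuristic II: predicting detection-recovery gaps.
\newblock arXiv:2604.17410, 2026.

\bibitem[Nov08]{Novak08}
J.~Novak.
\newblock Complete homogeneous symmetric polynomials in Jucys--Murphy elements and the Weingarten function.
\newblock arXiv:0811.3595, 2008.

\bibitem[SW22]{SW22}
T.~Schramm and A.~S. Wein.
\newblock Computational barriers to estimation from low-degree polynomials.
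\newblock {\em Annals of Statistics}, 50, 2022.

\bibitem[SW25]{SohnWein25}
Y.~Sohn and A.~S. Wein.
\newblock Sharp phase transitions in estimation with low-degree polynomials.
\newblock In {\em Symposium on Theory of Computing}, 2025.

\bibitem[TWZ26]{TWZ26}
K.~Tsirkas, L.~Wang, and I.~Zadik.
\newblock The monotonicity of the Franz--Parisi potential is equivalent with low-degree MMSE lower bounds.
\newblock arXiv:2603.20070, 2026.

\bibitem[Wei25]{Wein25}
A.~S. Wein.
\newblock Computational complexity of statistics: new insights from low-degree polynomials.
\newblock Preprint, 2025.

\end{thebibliography}

\appendix

\section{Proofs of the results of Sections~\ref{sec:matching}, \ref{sec:seriation} and~\ref{sec:clustering}}\label{app:applications}

Each of the three theorems follows by applying Theorem~\ref{thm:general} to the entries of $A^{\pi^*}$, for a suitable matrix $A$. In each case, the quantity $\xi$ of the statement is the one defined in~\eqref{eq:parameters}.

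\begin{proof}[Proof of Theorem~\ref{thm:matching} and Corollary~\ref{cor:matching}]
The items are the pairs $(k,m)$ and the blocks are the $M$ datasets. We set $\pi^*(k,m)=(\pi^*_m(k),m)$ and $A_{(k,m),(k',m')}=\1\{k=k'\}$, so that $A^{\pi^*}=\Gamma^*$. Given $\pi^*$, the matrix with rows $\mu_{\pi^*_m(k)}$ has i.i.d.\ $\mathcal N(0,\lambda^2\Gamma^*)$ columns. This is the covariance model with $b=K$ and $r=1$. The $M(M-1)K^2$ entries of $\Gamma^*$ with $m\neq m'$ have mean $1/K$, and the theorem follows.

For the corollary, we have $2(D+2)^2\geq6D$. If $D\leq1$, then $\xi=0$. If $D\geq2$, then $400D^5\leq64D^{40}$, so $\xi\leq\zeta<1$. In both cases, the theorem applies and $\xi\leq64(D+1)D^{36}\zeta/(1-\sqrt\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seriation} and Corollary~\ref{cor:seriation}]
This is the mean model with $M=1$, $b=n$, $A_{ij}=\1\{|i-j|\leq\rho\}$ and $r=2\rho+1$. The $n(n-1)$ off-diagonal entries of $X/\lambda=A^{\pi^*}$ have mean $\varphi$, and the theorem follows.

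For the corollary, we have $2(2D+2)^2\geq6D$ and $\max\pa{1,(2\rho+1)^2/n}\leq\frac94\max(1,4\rho^2/n)$. Since $1600\cdot\frac94\leq2^{12}$, we get $\xi\leq\zeta<1$. The theorem applies, and its error term satisfies $\xi\varphi^2\leq4\rho^2\zeta/(n-1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clustering} and Corollary~\ref{cor:clustering}]
Let $\gamma(i)=\lceil iK/n\rceil$. We can realize $k^*$ as $\gamma\circ\pi^*$, where $\pi^*$ is a uniform permutation of $[n]$. With $A_{ij}=\1\{\gamma(i)=\gamma(j)\}$, we have $A^{\pi^*}=\Gamma^*$. This is the covariance model with $M=1$, $b=n$ and $r=n/K$, and the theorem follows.

For the corollary, we have $(D+2)^4\geq6D$ and $\varphi\leq1/K$. If $D\leq1$, then $\xi=0$. If $D\geq2$, then $400D^5\leq D^{22}$, so $\xi\leq\zeta<1$ and $\xi\varphi^2\leq\zeta/K^2$.
\end{proof}

\section{A short proof of the cumulant bound}\label{app:cumulant}

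This appendix is independent of the rest of the paper, and it uses the notation of~\cite{EGV25}. Let $(I_t)_{t\in[\ell]}$, $(A_j)_{j\in[q]}$ and $(B_i)_{i\in[r]}$ be three families, each made of pairwise disjoint subsets of $[n]$. Write $I_\Delta=\bigcup_{t\in\Delta}I_t$ and $L=|I_{[\ell]}|\geq1$. Let $\mathcal B$ be the graph on $[\ell]$ in which $t$ and $t'$ are adjacent when some $B_i$ meets both $I_t$ and $I_{t'}$, and let $cc(\mathcal B)$ be its number of components.

\begin{lem}\label{lem:cumulant}
Let $\eta,y_0>0$ and $x_0\geq0$. Suppose that, for all $\Delta\subseteq[\ell]$,
\begin{equation}\label{eq:moments}
\E\Big[\prod_{t\in\Delta}Z_t\Big]=\eta^{|I_\Delta|}\prod_{j=1}^q\ \prod_{0\leq a<|I_\Delta\cap A_j|}\frac1{1-ax_0}\ \prod_{i=1}^r\ \prod_{0\leq b<|I_\Delta\cap B_i|}(1-by_0).
\end{equation}
\begin{enumerate}
\item If $x_0\leq y_0\leq L^{-2}$, then $|\cumul(Z_1,\ldots,Z_\ell)|\leq4\eta^L(L^2y_0)^{\ell-1}(x_0/y_0)^{cc(\mathcal B)-1}$.
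\item If $r=0$ and $x_0\leq L^{-2}$, then $|\cumul(Z_1,\ldots,Z_\ell)|\leq2\eta^L(L^2x_0)^{\ell-1}$.
\end{enumerate}
\end{lem}

This implies Lemma 3.1 of~\cite{EGV25}, which has stronger hypotheses and an extra factor $\ell^{2\ell}$ in both bounds. The proof adapts a device from Weingarten calculus, where such products are expanded over monotone words of transpositions~\cite{Novak08} and cumulants retain the connected terms (see e.g.~\cite{CGL20}). Cardin, Collins and Nagatsu~\cite[Theorem 3.1]{CCN26} use this expansion for centered moments of random permutation matrices.

\begin{proof}
A \emph{diagram} on $\Delta$ assigns two kinds of arrows to each $v\in I_\Delta$:
\begin{itemize}
\item a finite, possibly empty, sequence of \emph{$x$-arrows}, each pointing to some $u<v$ in $I_\Delta$ that lies in a common $A_j$ with $v$;
\item at most one \emph{$y$-arrow}, pointing to some $u<v$ in $I_\Delta$ that lies in a common $B_i$ with $v$.
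\end{itemize}
A diagram with $a$ $x$-arrows and $b$ $y$-arrows has weight $\eta^{|I_\Delta|}x_0^a(-y_0)^b$. Let $a_v$ and $b_v$ be the numbers of possible targets of the two kinds of arrows from $v$. The total weight of the diagrams on $\Delta$ converges absolutely, and it equals $\eta^{|I_\Delta|}\prod_{v}\frac{1-b_vy_0}{1-a_vx_0}$. This is the right-hand side of~\eqref{eq:moments}.

Contracting each $I_t$ to a point turns a diagram into a multigraph on $\Delta$. Let $c(\Delta)$ be the total weight of the diagrams for which this multigraph is connected. Splitting a diagram into its components gives
\[
\E\Big[\prod_{t\in\Delta}Z_t\Big]=\sum_{G\text{ partition of }\Delta}\ \prod_{\delta\in G}c(\delta)\qquad\text{for all non-empty }\Delta\subseteq[\ell].
\]
These relations characterize the joint cumulants, so $\cumul(Z_1,\ldots,Z_\ell)=c([\ell])$.

A connected diagram on $[\ell]$ has $a+b\geq\ell-1$. It also has $a\geq cc(\mathcal B)-1$, because $y$-arrows stay inside the components of $\mathcal B$. Set $z=L^{-2}$. In the first case of the lemma, such a diagram satisfies
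\[
x_0^ay_0^b=\pa{\frac{x_0}{y_0}}^a\pa{\frac{y_0}{z}}^{a+b}z^{a+b}\leq\pa{\frac{x_0}{y_0}}^{cc(\mathcal B)-1}(L^2y_0)^{\ell-1}z^{a+b}.
\]
In the second case, $b=0$ and $x_0^a\leq(L^2x_0)^{\ell-1}z^a$. Finally, the sum of $z^{a+b}$ over all diagrams on $[\ell]$ is
\[
\prod_v\frac{1+b_vz}{1-a_vz}\leq\Big(1-z\sum_va_v\Big)^{-1}\Big(1-z\sum_vb_v\Big)^{-1}.
\]
Both $\sum_va_v$ and $\sum_vb_v$ are at most $L^2/2$. Hence the right-hand side is at most $4$, and at most $2$ when $r=0$.
\end{proof}

\end{document}
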